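\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\rr^{1,n}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\led}{\operatorname{led}}
\newcommand{\ch}[1]{\mathbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Ordering Causally Related Events\\ in Minkowski Space}\\[.2in]
\textbf{Abstract}
\end{center}
Suppose that $k$ events in $\rrn$ must satisfy the causal relations of a
poset $P$. We show that the number of orders in which they occur for
inertial observers is at most the sum of the first $n+1$ Whitney numbers
of $P$. This extends Stanley's Stirling number bound and sharpens his
chromatic polynomial bound. For every causal poset in $\rrn$ the new bound
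is best possible up to a factor depending only on $n$, while the exact
maximum for general $P$ is NP-hard to compute. We classify the posets all
of whose ordinal powers attain the bound in every dimension, and we solve
Stanley's problem of characterizing the graphs that attain the chromatic
bound.

\section{Introduction.}\label{sec1}

An \emph{event} is a point $p=(t,x)$ of Minkowski space
$\rrn=\rr\times\rr^n$, which carries the form
$\langle (t,x),(s,y)\rangle=ts-x\cdot y$. We identify an inertial
\emph{observer} with its velocity $v$, a point of the open unit ball
$\Omega\subset\rr^n$. Up to a positive factor depending only on $v$, the
time that this observer assigns to $p$ is
$$ z_p(v)=t-x\cdot v. $$
Write $p\prec q$ if $z_p<z_q$ throughout $\Omega$, i.e., if $q-p$ is a
nonzero timelike or lightlike vector pointing to the future. Two distinct
events are incomparable exactly when they are spacelike separated.

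A \emph{configuration} is a list $p_1,\dots,p_k$ of distinct events. The
relation $\prec$ makes $[k]=\{1,\dots,k\}$ into a poset, the \emph{causal
poset} of the configuration. We abbreviate $z_{p_i}$ to $z_i$ and let
$\co=\co(p_1,\dots,p_k)$ count the linear orders of $[k]$ given by
$z_1(v),\dots,z_k(v)$ for $v\in\Omega$. The configuration is
\emph{compatible} with a poset $P$ on $[k]$ if $i<j$ in $P$ implies
$p_i\prec p_j$. One can think of $P$ as recording signals that have to pass
between the events.

\medskip
\textbf{Main problem.} Find the maximum $M_n(P)$ of $\co$ over all
configurations in $\rrn$ compatible with $P$.
\medskip

Stanley \cite[Thm.~2.2]{st} solved this problem when $P$ is an antichain.
The answer is
\begin{equation}\label{stir}
 c(k,k)+c(k,k-1)+\cdots+c(k,k-n),
\end{equation}
where $c(k,i)$ counts permutations of $[k]$ with $i$ cycles. In general let
$G$ be the incomparability graph of $P$, called the \emph{separation graph}
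when $P$ is the causal poset, and let $\sum_r(-1)^ra_rt^{k-r}$ be its
chromatic polynomial. Stanley \cite[Thm.~3.2]{st} showed that events with
separation graph $G$ satisfy
\begin{equation}\label{chrom}
 \co\le 1+a_1+\cdots+a_n,
\end{equation}
and he asked for which $G$ equality is possible. Later Heiligman \cite{he}
studied forbidden sets of orders, Shapere and Wilczek \cite{sw} gave a
formula for $\co$ for a given generic configuration, and Padrol and
Philippe \cite{pp} extended the Stirling number bound to oriented matroids.

In Section~\ref{sec2} we replace (\ref{chrom}) by a smaller bound $W_n(P)$,
which reduces to (\ref{stir}) for antichains. Our main result,
Theorem~\ref{main}, shows that
$$ W_n(P)/C_n\le M_n(P)\le W_n(P) $$
for every causal poset $P$ in $\rrn$, with $C_n$ depending only on $n$. It
also gives the order of magnitude of $M_n(P)$ for all other posets. By
comparison, (\ref{chrom}) can be of the order of the $n$th power of the
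truth. Section~\ref{sec4} treats exact equality and answers Stanley's
question. Section~\ref{sec5} shows that for $n\ge2$ the lower bound becomes
false if causal relations beyond those of $P$ are forbidden.

Every order that occurs for a configuration still occurs after a small
perturbation. A slight contraction of the space coordinates preserves the
causal poset and makes lightlike pairs timelike. Thus we may assume, when
convenient, that there are no lightlike pairs.

\section{An upper bound.}\label{sec2}

We need a way to count the regions into which hyperplanes cut a nonempty
open convex set $\Omega$. Let each of $H_1,\dots,H_m$ be a hyperplane or the
empty set, with repetitions allowed. For $S\subseteq[m]$ put
$H_S=\bigcap_{e\in S}H_e$ (the whole space if $S=\emptyset$) and
$S_{>e}=\{f\in S: f>e\}$. Call $S$ \emph{good} if $H_S$ meets $\Omega$ and
$H_e\not\supseteq H_{S_{>e}}$ for all $e\in[m]$. Then
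\begin{equation}\label{good}
 \#\{\mbox{regions of }\Omega\}=\#\{\mbox{good sets}\}.
\end{equation}
This is the broken circuit form of a theorem of Zaslavsky \cite{za}. To
prove it, induct on $m$. The good sets avoiding $m$ are those of
$H_1,\dots,H_{m-1}$. If $H_m$ misses $\Omega$ or repeats an earlier
hyperplane, then it contributes no good set and no region. Otherwise the
good sets containing $m$ correspond to the good sets of the family
$H_e\cap H_m$, $e<m$, in $\Omega\cap H_m$. By induction these are as
numerous as the regions that $H_m$ cuts in two.

There is a parallel notion for a graph $G$ with linearly ordered edges. A
set $S$ of edges is an \emph{NBC set} if no edge $e$ of $G$ has its ends
joined by a path in $S_{>e}$. Whitney \cite{wh} showed that there are $a_r$
NBC sets of size $r$. In particular, the complete graph $K_b$ has $(b-1)!$
NBC spanning trees.

The \emph{rank} of a partition of $[k]$ is $k$ minus its number of blocks.
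A partition is \emph{transverse} to $P$ if its blocks are the level sets of
a strictly order-preserving map $P\to\rr$. Its blocks are then antichains.
Perturbing the map shows that refinements of transverse partitions are
transverse. Extending the map one element at a time shows that a transverse
partition of an induced subposet, completed by singletons, is transverse to
$P$. Define
$$ c_r(P)=\sum_{\pi}\prod_{B\in\pi}(\#B-1)!,\qquad
   W_n(P)=c_0(P)+\cdots+c_n(P), $$
where $\pi$ runs over the transverse partitions of rank $r$. Thus $c_r(P)$
counts permutations whose $k-r$ cycles form a transverse partition. These
are the \emph{Whitney numbers} studied by Dorpalen-Barry, Kim and Reiner,
who showed that their sum over all $r$ is the number of linear extensions
of $P$ \cite[Thm.~1.1]{dkr}.

\begin{example}\label{chain}
Adding an isolated point to a $j$-element poset multiplies $\sum c_rt^r$ by
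$1+jt$, since the point is either fixed or inserted into a cycle. So if $P$
consists of an $h$-element chain and $k-h$ isolated points, then
\begin{equation}\label{rstir}
 W_n(P)=\sum_{r=0}^n e_r(h,h+1,\dots,k-1),
\end{equation}
where $e_r$ is an elementary symmetric function. The case $h=1$ is
(\ref{stir}). For $(n,k,h)=(3,10,8)$ we get $90$, while (\ref{chrom}) gives
$706$. For $h=k-1$ we get $k$, while (\ref{chrom}) gives
$\sum_{r\le n}\binom{k-1}{r}\sim k^n/n!$.
\end{example}

Given a configuration and a partition $\pi$, let $X_\pi$ be the set of
$v\in\rr^n$ for which $i\mapsto z_i(v)$ is constant on each block. An
observer $v$ \emph{sees} $\pi$ if the level sets of this map are exactly the
blocks of $\pi$.

\begin{theorem}\label{upper}
Every configuration in $\rrn$ compatible with $P$ satisfies
$$ \co\le W_n(P)\le 1+a_1+\cdots+a_n. $$
The first inequality is an equality if and only if every transverse
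partition of rank at most $n$ is seen by some observer. For $n\ge2$, the
second is an equality if and only if $G$ is a disjoint union of complete
graphs.
\end{theorem}

\textbf{Proof.} Order the edges of $G$ in any way, and put
$H_{ij}=\{v: z_i(v)=z_j(v)\}$. The orders that occur correspond to the
regions of $\Omega$, so $\co$ is the number of good sets. Let $\cs$ consist
of the NBC sets with at most $n$ edges whose components form a transverse
partition. The blocks of such a partition are cliques, so Whitney's theorem
gives $\#\cs=W_n(P)\le1+a_1+\cdots+a_n$.

Let $S$ be good. If a path in $S_{>e}$ joined the ends of $e$, then $H_e$
would contain $H_{S_{>e}}$. Hence $S$ is an NBC set. Intersecting its
hyperplanes from last to first lowers the dimension at every step, so
$\#S\le n$. Its components refine the partition seen from a point of
$H_S\cap\Omega$, which is transverse. Thus $S\in\cs$, and $\co\le W_n(P)$.

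Suppose that $\co=W_n(P)$. Then every member of $\cs$ is good, whatever the
ordering of the edges. Let $\pi$ be transverse of rank at most $n$. Some
$S\in\cs$ has components $\pi$, so $X_\pi=H_S$ meets $\Omega$. If an edge
$e$ joins two blocks of $\pi$, then an ordering that begins with $e$ shows
that $H_e\not\supseteq X_\pi$. Therefore a general point of
$X_\pi\cap\Omega$ sees $\pi$. Conversely, suppose that all such $\pi$ are
seen, and let $S\in\cs$. Then $H_S$ meets $\Omega$. For any edge $e$, the
components of $S_{>e}$ form a transverse partition separating the ends of
$e$. An observer who sees it lies in $H_{S_{>e}}$ but not in $H_e$. So $S$
is good.

Finally, if $G$ is not a disjoint union of complete graphs, then it has an
induced path with two edges. This is an NBC set outside $\cs$, since the
ends of the path are comparable. If $G$ is such a union, then $P$ is an
ordinal sum of antichains, and every NBC set with at most $n$ edges lies in
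$\cs$. $\ \Box$

\medskip
\textsc{Note.} For generic configurations the first inequality can also be
read off from the formula in \cite[\S2]{sw}. The proof above, including the
equality criterion, remains valid if observers are restricted to a smaller
open ball.

\section{The order of magnitude of the maximum.}\label{sec3}

Write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $n$, and
$f\asymp g$ if $f\lesssim g\lesssim f$. Let $m(P)$ be the number of
incomparable pairs of $P$. The \emph{linear extension diameter} $\led(P)$ of
Felsner and Reuter \cite{fr} is the largest number of pairs on which two
linear extensions of $P$ disagree. A \emph{slicing} of $P$ is a partition
into induced subposets $P_1,\dots,P_n$, possibly empty, such that each
$P_1\cup\cdots\cup P_j$ is an order ideal.

We use the following \emph{density theorem} of Fox, Gromov, Lafforgue, Naor
and Pach \cite{fglnp}; see also \cite[Thm.~1.1]{fps}. Let
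$E_1,\dots,E_r\subset\rr^d$ be finite, and let
$\mathcal R\subseteq E_1\times\cdots\times E_r$ be defined by a Boolean
combination of at most $s$ polynomial inequalities of degree at most $s$.
If $\#\mathcal R\ge\varepsilon\prod\#E_j$, then $\mathcal R$ contains a
product $F_1\times\cdots\times F_r$ with $\#F_j\ge\delta\,\#E_j$, where
$\delta>0$ depends only on $r,d,s,\varepsilon$.

\begin{theorem}\label{main}
{\rm(a)} If $P$ is the causal poset of some configuration in $\rrn$, then
$$ M_n(P)\asymp W_n(P)\asymp
   \#\{\mbox{matchings of $G$ with at most $n$ edges}\}. $$
{\rm(b)} For every finite poset $P$,
$$ M_n(P)\asymp\max\prod_{j=1}^n\bigl(1+\led(P_j)\bigr), $$
the maximum being over all slicings of $P$.
\end{theorem}

\textbf{Proof.} We first build configurations from slicings, and then show
in two further steps that a causal poset has a suitable slicing.

\smallskip
\emph{Step 1. Every slicing of any poset $P$ satisfies}
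\begin{equation}\label{build}
 M_n(P)\ge\prod_{j=1}^n\left(1+\frac{\led(P_j)}{60n}\right).
\end{equation}
Let $Q$ be a slice, and let $\sigma,\tau:Q\to[\#Q]$ be linear extensions
that disagree on $\ell=\led(Q)$ pairs. Put $\Delta_i=\tau(i)-\sigma(i)$ and
$y_i(\theta)=\sigma(i)+\theta\Delta_i$. The element $i$ belongs to at least
$|\Delta_i|$ of the $\ell$ pairs, so $\sum|\Delta_i|\le2\ell$ (cf.\
\cite{dg}). Each of these pairs $ii'$ has a unique crossing
$\theta\in(0,1)$ with $y_i(\theta)=y_{i'}(\theta)$. If $\theta\le1/32$ and
$|\Delta_i|\ge|\Delta_{i'}|$, then
$$ |\sigma(i)-\sigma(i')|=\theta|\Delta_i-\Delta_{i'}|\le|\Delta_i|/16. $$
Hence at most $\sum|\Delta_i|/8\le\ell/4$ pairs cross at $\theta\le1/32$. By
symmetry the same holds for $\theta\ge31/32$. Cut $[1/32,31/32]$ into $30n$
equal intervals. One of them, with midpoint $\theta_0$, contains at least
$\ell/(60n)$ crossings.

Define events in $\rr^{1,1}$ by $z_i(v)=y_i(\theta_0+v/32)$. The relations
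of $Q$ hold strictly for $|v|\le1$, and the chosen crossings lie in
$|v|\le1/(2n)$. A generic perturbation makes the crossings distinct, so at
least $1+\ell/(60n)$ orders occur for $|v|<1/n$. Do this for every slice
$P_j$, using the $j$th space coordinate, and translate each slice into the
far future of the preceding ones. The result is compatible with $P$. Since
$(-1/n,1/n)^n\subseteq\Omega$, the orders of the slices can be chosen
independently, which proves (\ref{build}).

\smallskip
\emph{Step 2. A causal poset $P$ in $\rrn$ satisfies
$m(P)\lesssim\led(P)$.}

Put $m=m(P)$, and label $P$ so that $1,2,\dots,k$ is a linear extension. Let
$d_i$ be the degree of $i$ in $G$, and set
$$ \lambda_i=1+\#\{j:j\prec i\},\qquad \rho_i=k-\#\{j:j\succ i\},\qquad
   I_i=[\lambda_i,\rho_i]. $$
The interval $I_i$ contains $i$ and has length $d_i$. If $ij$ is an edge,
then the elements below $i$ and those above $j$ form disjoint sets not
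containing $i$. Hence $\lambda_i\le\rho_j$, and likewise
$\lambda_j\le\rho_i$. So $I_i$ meets $I_j$, and $|i-j|\le d_i+d_j$.

Call an edge \emph{nested} if one of its two intervals lies in the interior
of the other, and \emph{balanced} if its two degrees are within a factor
$36$ of each other. Suppose that $ij$ is neither, with
$1\le d_i<d_j/36$. Then $I_i$ contains an endpoint of $I_j$, so for given
$j$ there are at most $2(2d_j/36+1)\le d_j/6$ choices of $i$. Thus at most
$m/3$ edges are neither nested nor balanced. Sorting by $\lambda$ and
sorting by $\rho$ give two linear extensions that disagree on every nested
edge. We may therefore assume that at least $m/3$ edges are balanced.

In the graph formed by the balanced edges, repeatedly delete any vertex $i$
whose current degree is less than $d_i/12$. At most $m/6$ edges are lost.
There remains a graph $G'$ with at least $m/6$ edges in which every vertex
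$i$ has degree at least $d_i/12>0$. For such a vertex let
$$ J_i=\{j\in[k]:|j-i|\le37^2d_i\}. $$
A neighbor $j$ of $i$ in $G'$ satisfies $|j-i|\le37d_i$ and
$d_i/36\le d_j\le36d_i$. So $J_i$ contains all vertices within two steps of
$i$ in $G'$, and it spans at least
$\frac12\cdot\frac{d_i}{12}\cdot\frac{d_i}{432}$ edges. This is at least an
absolute constant times $(\#J_i)^2$.

Now apply Vitali's covering argument. Go through the $J_i$ in decreasing
order of size, keeping each one that is disjoint from those already kept.
Every $J_i$ lies in the threefold enlargement of a kept interval, and every
edge of $G'$ lies in some $J_i$. Hence
$$ m/6\le9\sum_{J\ \mathrm{kept}}(\#J)^2. $$
Spacelike separation is a quadratic inequality. By the density theorem each
kept $J$ has subsets $A,A'$ of size $\gtrsim\#J$ such that every element of
$A$ is spacelike separated from every element of $A'$. Listing first the
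order ideal of $J$ generated by $A$ gives a linear extension of $J$ with $A$
before $A'$. Similarly there is one with $A'$ before $A$. The kept intervals
are disjoint segments of a linear extension of $P$, so they can be reordered
independently. This gives $\led(P)\gtrsim\sum(\#J)^2\gtrsim m$.

\smallskip
\emph{Step 3. Choosing a slicing of a causal poset $P$ in $\rrn$.}

Relabel $P$ so that each $j$ has maximum degree in the subgraph of $G$
induced on $\{j,\dots,k\}$. Let $E_j$ be the edge set of this subgraph
(empty for $j\ge k$), and let $m_j=\#E_j$. Take the largest $r\le n$ with
$m_r\ge16n^2$, or $r=0$ if there is none, and put $\Pi=m_1\cdots m_r$.

For a partition $\pi$, the number $\prod_B(\#B-1)!$ counts the ways to join
each element, other than the largest label in its block, to a larger label
in the same block. If $\pi$ is transverse of rank $s$, then the resulting
edges, sorted by their smaller ends, form a member of
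$E_1\times\cdots\times E_s$. The same is true of a matching with $s$ edges.
So $W_n(P)$ and the number of matchings in (a) are both at most
\begin{equation}\label{pi}
 \sum_{s=0}^n m_1\cdots m_s\lesssim\Pi.
\end{equation}

Next choose disjoint edges $e_r\in E_r,\dots,e_1\in E_1$, in that order.
When $e_j$ is chosen, at most $2n$ vertices have been used, all with labels
larger than $j$. Let $d$ be the degree of $j$ in $E_j$. If $d\le m_j/(4n)$,
then at least $m_j-2nd\ge m_j/2$ edges are available. Otherwise at least
$d-2n\ge m_j/(8n)$ edges at $j$ are available. Hence there are
$\gtrsim\Pi$ matchings with $r$ edges, and $\gtrsim\Pi$ sets $U$ of $2r$
vertices that have a perfect matching.

Call a sequence of edges $(f_1,\dots,f_r)$ \emph{ascending} if for $i<j$ no
end of $f_j$ is $\preceq$ an end of $f_i$. Each $U$ is the vertex set of an
ascending sequence. This fact goes back to work of Fujii, Kasami and
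Ninomiya \cite{fkn} on scheduling. By induction it is enough to find a
perfect matching of $U$ that pairs two minimal elements. If the given
matching $s\leftrightarrow s'$ does not, choose a minimal $s$ for which $s'$
is minimal among the partners of minimal elements. Take a minimal
$t\prec s'$. Then $t'\prec s'$ contradicts the choice of $s$, while
$s'\prec t'$ would give $t\prec t'$. So we may replace $ss',tt'$ by
$st,s't'$.

There are thus $\gtrsim\Pi$ ascending sequences. Each is a matching, so for
some permutation $w$ of $[r]$ there are $\gtrsim\Pi$ of them in
$E_{w(1)}\times\cdots\times E_{w(r)}$. Regard an edge as a pair of events,
i.e., as a point of $\rr^{2n+2}$. The ascending property is then a Boolean
combination of boundedly many inequalities of degree at most two. The
density theorem yields sets $F_j\subseteq E_{w(j)}$ with
$\#F_j\gtrsim m_{w(j)}$ such that every member of
$F_1\times\cdots\times F_r$ is ascending. For $0\le j<r$ let $D_j$ be the
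order ideal generated by the ends of the edges in $F_1\cup\cdots\cup F_j$,
and let $D_j=P$ for $j\ge r$. The slice $P_j=D_j-D_{j-1}$ contains all edges
of $F_j$ for $j\le r$. Therefore
\begin{equation}\label{slice}
 \Pi\lesssim\prod_{j=1}^n(1+m(P_j)).
\end{equation}
(If $r=0$, any slicing satisfies this.)

\smallskip
The slices are again causal posets, so the three steps and
Theorem~\ref{upper} give
$$ W_n(P)\lesssim\Pi\lesssim\prod(1+m(P_j))
   \lesssim\prod(1+\led(P_j))\lesssim M_n(P)\le W_n(P). $$
This proves (a). The lower bound in (b) is Step~1. For the upper bound let
$Q$ be the causal poset of a configuration attaining $M_n(P)$. Some slicing
of $Q$ satisfies $M_n(P)\le W_n(Q)\lesssim\prod(1+\led(Q_j))$. Since $Q$
contains all relations of $P$, the same sets form a slicing of $P$, and
$\led(Q_j)\le\led(P_j)$. $\ \Box$

\medskip
Some hypothesis is needed in (a). Brightwell and Keller \cite{bk} showed
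that $\led(P)/m(P)$ can be arbitrarily small for general posets, and then so
is $M_1(P)/W_1(P)$.

\medskip
\textsc{Note.} \emph{For each fixed $n\ge1$ it is NP-hard to compute
$M_n(P)$.} Brightwell and Massow \cite{bm} proved that computing $\led(P)$
is NP-hard. Given $P$ on $[k]$, let $h=2^nk^{2n}$, and let $T$ be an
$h$-element chain together with an isolated point. Let $P'$ be the ordinal
sum of $P$ and $n-1$ copies of $T$. We claim that
$$ \lfloor M_n(P')/h^{n-1}\rfloor=1+\led(P). $$
In the notation of Step~1, a perturbation of $z_i=y_i((1+v_1)/2)$ gives
$1+\led(P)$ orders of $P$. All $h+1$ orders of $T$ occur at arbitrarily
small $|v_j|$ if its isolated point is far away along the $j$th axis. This
proves ``$\ge$''. Conversely, a good set has at most one edge in each copy
of $T$. If it has one in every copy, then these $n-1$ hyperplanes meet in a
chord of $\Omega$. At most one further edge is present, and its hyperplane
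crosses the chord. Comparing observers near the two ends of the chord shows
that there are at most $\led(P)$ such edges. This accounts for at most
$h^{n-1}(1+\led(P))$ good sets. The others number at most
$((h+1)^{n-1}-h^{n-1})k^{2n}<h^{n-1}$.

\section{When is the bound attained?}\label{sec4}

Let $\ch{h}$ denote an $h$-element chain, $+$ disjoint union, and $P^{(r)}$
the ordinal sum of $r$ copies of $P$. Let $\mathsf V$ be the poset
$b\succ a\prec c$, let $\Lambda$ be its dual, and let $\mathsf N$ be the
poset $a\prec c\succ b\prec d$. Define $\cf$ to be the smallest class of
posets that contains $\ch1$ and $\ch2+\ch2$ and is closed under ordinal sums
and under $P\mapsto P+\ch1$. It contains the antichains, and more generally
the posets of Example~\ref{chain}. The next result therefore shows that
(\ref{rstir}) is the exact maximum for $k$ events of which $h$ form a causal
chain.

\begin{theorem}\label{exact}
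The following conditions on a nonempty finite poset $P$ are equivalent.
\begin{enumerate}
\item[\rm(a)] $P\in\cf$.
\item[\rm(b)] $M_n(P^{(r)})=W_n(P^{(r)})$ for all $n,r\ge1$.
\item[\rm(c)] $M_n(P^{(34)})=W_n(P^{(34)})$ for some $n\ge102$.
\item[\rm(d)] For some $n\ge3$ there is a configuration in $\rrn$,
compatible with $P$, for which $W_n(P)$ orders occur at speeds $|v|<1/6$.
\item[\rm(e)] $P$ has no induced subposet $\mathsf N$, $\ch3+\ch2$,
$\mathsf V+\ch2$, $\Lambda+\ch2$ or $\ch2+\ch2+\ch2$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} (a)$\Rightarrow$(b),(d). Fix $n$. We show by induction that
each $P\in\cf$ has a sequence of compatible configurations, with comparable
pairs timelike separated, having the following property. For every
transverse $\pi$ of rank $s\le n$, the sets $X_\pi$ are affine subspaces of
codimension $s$ converging to a \emph{linear} subspace $Y_\pi$.

This is trivial for $\ch1$. For two chains $a\prec b$ and $c\prec d$ take
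$$ z_a=0,\quad z_b=1,\quad z_c=Rv_1,\quad z_d=1+Rv_1+v_2/2 $$
with $R\to\infty$, omitting $v_2$ if $n=1$. The four hyperplanes tend to
$v_1=0$. The only transverse partition of higher rank is $ac|bd$, which for
$n\ge2$ gives $v_1=v_2=0$.

A transverse partition of the ordinal sum of $P$ and $P'$ is a union
$\pi\cup\pi'$ of transverse partitions of the summands. Apply one generic
rotation to all configurations for $P'$, so that $Y_\pi$ and $Y_{\pi'}$ meet
transversally whenever their codimensions sum to at most $n$. Then
$X_\pi\cap X_{\pi'}$ eventually has the right codimension and tends to
$Y_\pi\cap Y_{\pi'}$. Translating $P'$ into the far future of $P$ does not
change these subspaces.

For $P+\ch1$ choose $u\in\rr^n$ orthogonal to none of the nonzero $Y_\pi$,
and give the new event the time $Ru\cdot v$. If $R$ grows fast enough along
the sequence, then all new hyperplanes tend to $u^\perp$. A transverse
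partition of $P+\ch1$ comes from a transverse partition $\pi$ of $P$ by
adding a singleton or enlarging a block. The corresponding limit is $Y_\pi$
or $Y_\pi\cap u^\perp$. This completes the induction.

Take a term of the sequence in which all these $X_\pi$ meet the ball
$|v|<1/6$. They still do so after a small generic perturbation. Genericity
ensures that for \emph{every} partition $\omega$ of $[k]$, the set
$X_\omega$ is empty or has codimension equal to the rank of $\omega$. A
general point of $X_\pi$ in the ball then sees $\pi$. By Theorem~\ref{upper}
and the note after it, $W_n(P)$ orders occur in this ball. Since
$P^{(r)}\in\cf$, both (b) and (d) follow. Clearly (b) implies (c).

\smallskip
(c)$\Rightarrow$(e) and (d)$\Rightarrow$(e). For each poset in (e), the
table gives three future timelike vectors $A,B,C$ and three transverse
partitions of rank at most $3$, with singletons omitted. An observer who
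sees one of these partitions satisfies the equation at the head of its
column. For $\Lambda+\ch2$, reverse the relations in the third row and
negate the vectors.
{\small
$$ \begin{array}{l|ccc|ccc}
 & A & B & C & z_C=z_A & z_C=z_B & z_C=z_{A+B}\\ \hline
a\prec c\succ b\prec d & c-a & d-b & c-b & ab & cd & ad\\
a\prec b\prec c,\ d\prec e & b-a & c-b & e-d & ad|be & bd|ce & ad|ce\\
b\succ a\prec c,\ d\prec e & b-a & e-d & c-a & bc & ad|ce & bd|ce\\
a\prec b,\ c\prec d,\ e\prec f & b-a & d-c & f-e & ae|bf & ce|df & ae|bc|df
\end{array} $$}

Suppose that $P$ contains one of these posets. If (d) holds, then all three
partitions are seen at speeds below $1/6$. On that ball the time of a future
timelike vector lies between $5/6$ and $7/6$ of its time coordinate. The
time coordinates therefore satisfy $t_C\le\frac75t_A$, $t_C\le\frac75t_B$
and $t_A+t_B\le\frac75t_C$. These imply $2\le49/25$, which is false.

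Now suppose that (c) holds, and take an extremal configuration without
lightlike pairs. In each of the $34$ copies of $P$, scale the triple $A,B,C$
by a positive factor so that $\langle C,A+B\rangle=1$. Let $Z$ be the random
vector equal to
$$ 10(C-A),\qquad 10(C-B),\qquad 7(A+B-C) $$
with probabilities $\frac14,\frac14,\frac12$. Its mean
$\bar Z=A+B+\frac32C$ is future timelike. Dropping the positive squares of
$A$, $B$, $C$ and $A+B$ gives
$$ \langle\bar Z,\bar Z\rangle>3,\qquad
   \mathbb E\langle Z,Z\rangle>-50-49=-99. $$
Take independent vectors $Z_1,\dots,Z_{34}$ of this kind, one for each copy.
The reverse Cauchy--Schwarz inequality gives
$\langle\bar Z_i,\bar Z_j\rangle>3$, so
$$ \mathbb E\Bigl\langle\sum Z_j,\sum Z_j\Bigr\rangle
   >3\cdot34\cdot33-99\cdot34=0. $$
Thus $\sum Z_j$ is timelike for some outcome. That outcome selects one
partition from the table in each copy. Their union is transverse of rank at
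most $102$, so it is seen by some observer. This observer assigns time $0$
to every $Z_j$, and hence to a timelike vector, a contradiction.

\smallskip
(e)$\Rightarrow$(a). A poset with at least two elements and no induced
$\mathsf N$ is an ordinal sum or a disjoint union of smaller posets
\cite{vtl}. By induction we may assume that $P$ is disconnected and has no
isolated point. As it avoids $\ch2+\ch2+\ch2$, it has two components. A
connected poset with at least three elements contains $\ch3$, $\mathsf V$ or
$\Lambda$. Hence $P=\ch2+\ch2$. $\ \Box$

\begin{example}\label{ex33}
The number $34$ cannot be lowered. Realize $\mathsf N$ as in the first row
of the table, with
$$ z_C=\sqrt2\,(1-v_1),\qquad z_A,\,z_B=1+v_1\cos\phi\pm v_2\sin\phi, $$
where $\phi>0$ is small. The four linear extensions that put $\{a,b\}$ first
occur near the point where $z_A=z_B=z_C$. The fifth, $bdac$, occurs where
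$z_C>z_A+z_B$. As $\phi\to0$ the point tends to $(\theta,0)$ and the
half-plane to $v_1<-\theta$, where $\theta=3-2\sqrt2$. Now use a different
pair of space coordinates for each copy of $\mathsf N$. Since
$33\theta^2<1$, all $5^{33}$ linear extensions of $\mathsf N^{(33)}$ occur.
So $M_n(\mathsf N^{(33)})=W_n(\mathsf N^{(33)})$ for all $n\ge66$.
\end{example}

We can now answer the problem posed in \cite[\S3]{st}. Recall that a
\emph{permutation graph} is the incomparability graph of a poset of
dimension at most $2$.

\begin{theorem}\label{problem}
There are events in $\rrn$ with separation graph $G$ and
$\co=1+a_1+\cdots+a_n$ if and only if either $n=1$ and $G$ is a permutation
graph, or $n\ge2$ and $G$ is a disjoint union of complete graphs.
\end{theorem}

\textbf{Proof.} The causal posets in $\rr^{1,1}$ are the posets of dimension
at most $2$ \cite{me}. After a generic perturbation the $a_1$ spacelike
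pairs change order at distinct velocities, so $\co=1+a_1$. For $n\ge2$,
necessity is contained in Theorem~\ref{upper}. Conversely, a disjoint union
of complete graphs is the incomparability graph of an ordinal sum $P$ of
antichains. Since $P\in\cf$, some compatible configuration has
$\co=W_n(P)=1+a_1+\cdots+a_n$. All transverse partitions of rank $1$ are
seen, so its separation graph is exactly $G$. $\ \Box$

\section{Prescribing the spacelike pairs as well.}\label{sec5}

As in the last proof, a configuration that attains $W_n(P)$ has causal poset
exactly $P$. The configurations of Section~\ref{sec3}, on the other hand,
may have additional causal relations. Our final result shows that this
cannot be avoided.

\begin{theorem}\label{rigid}
For each $n\ge2$ there are $\eta>0$ and causal posets $P$ in $\rrn$, with
$W_n(P)$ arbitrarily large, such that every configuration in $\rrn$ whose
causal poset is exactly $P$ satisfies $\co\le W_n(P)^{1-\eta}$.
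\end{theorem}

\textbf{Proof.} We construct $L$ layers that contain almost all spacelike
pairs, and add auxiliary events that keep hyperplanes of different layers
from meeting in $\Omega$. Implied constants depend only on $n$.

Let $L$ be large, $R=24L^3$ and $\delta=1/(100L^5)$. For $i\in[L]$ let
$o_i=(5i,0)$, and choose unit vectors $u_1,\dots,u_L$ at mutual distances at
least $3/L$. For a unit vector $u$ let $w(u)=(1-\delta,u)$, a spacelike
vector. If $|u-u'|\ge1/L$ and $s\ge1$, then $|su+u'|\le s+1-1/(4L^2)$. It
follows that for all $i,j$,
\begin{equation}\label{far}
\begin{gathered}
 Rw(u)+w(u')\quad\mbox{and}\quad Rw(u)+Rw(u')+o_i-o_j\\
 \mbox{are future timelike whenever }|u-u'|\ge1/L.
\end{gathered}
\end{equation}

Triangulate the unit sphere $S^{n-1}$, using $L^{O(1)}$ faces, so that any
two points of a face have dot product greater than $1-\delta$. If $y$ lies
in a face $T$ and $s$ is large, then $s(1,y)-Rw(u)$ is future timelike for
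every vertex $u$ of $T$. Lowering the time coordinate of $s(1,y)$ slightly,
we get a spacelike vector $w_T$ such that each $w_T-Rw(u)$ is future
timelike.

The \emph{auxiliary} events are $o_i\pm Rw(u)$ and $o_i\pm w_T$, for all
$i$, all vertices $u$ and all faces $T$. Let $q=L^{O(1)}$ be their number,
and put $h=3qL^{n+1}$. The $i$th \emph{layer} consists of an $h$-element
chain very near $o_i-w(u_i)$ and another very near $o_i+w(u_i)$. It contains
$h^2$ spacelike pairs, which we call \emph{heavy} edges, and it lies wholly
below the next layer. Perturb the events slightly to make them distinct, and
let $P$ be their causal poset. Any $n$ heavy edges from different layers
form a transverse partition, so
\begin{equation}\label{wl}
 \binom Ln h^{2n}\le W_n(P)\le L^{O(1)}.
\end{equation}

Now take any configuration with causal poset $P$. We may assume that it has
no lightlike pairs. Name its events by their original positions, letting
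$o_i\pm w(u_i)$ stand for arbitrarily chosen members of the two chains. For
each of our spacelike pairs $o_i\pm w$, use the new time functions to define
the \emph{cap}
$$ K_i(w)=\{v: |v|\le1,\ z_{o_i+w}(v)\le z_{o_i-w}(v)\}. $$
It is a nonempty intersection of the closed ball with a closed half-space.
The relations of $P$ have two consequences.
\begin{enumerate}
\item[(i)] If both vectors $w+w'\pm(o_i-o_j)$ are future timelike, then
$K_i(w)$ and $K_j(w')$ are disjoint. Indeed, a common point would give
$$ z_{o_i+w}\le z_{o_i-w}<z_{o_j+w'}\le z_{o_j-w'}<z_{o_i+w}. $$
\item[(ii)] If $w-w'$ is future timelike, then $K_i(w)\subseteq K_i(w')$,
since $o_i+w'\prec o_i+w$ and $o_i-w\prec o_i-w'$.
\end{enumerate}

We claim that for each $i$ the caps $K_i(Rw(u))$ cover $S^{n-1}$. Send the
barycenter of each face $T$ to a point of $K_i(w_T)$, and extend linearly
over the barycentric subdivision. This defines a continuous map $f$ from
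$S^{n-1}$ to the closed ball. By (ii) and convexity, $f(y)\in K_i(Rw(u))$
for some vertex $u$ of a face containing $y$. In particular $|u-y|<1/2$.

Suppose that $y_0\in S^{n-1}$ lies in none of these caps. Then the same is
true of a nearby point $v_0\in\Omega$. Let $g(y)$ be the point where the ray
from $v_0$ through $f(y)$ meets the sphere. It lies in each of these caps
that contains $f(y)$. Hence the continuous map $g$ omits $y_0$, and
$g(y)\ne g(-y)$ for all $y$, by (\ref{far}) and (i). Since
$S^{n-1}-\{y_0\}$ is homeomorphic to $\rr^{n-1}$, this contradicts the
Borsuk--Ulam theorem. The claim follows.

Suppose next that $K_i(w(u_i))$ meets $K_j(w(u_j))$ for some $i\ne j$. A
nonempty intersection of two half-spaces is unbounded when $n\ge2$, so the
two caps share a point $y\in S^{n-1}$. By the claim,
$y\in K_i(Rw(u))\cap K_j(Rw(u'))$ for some vertices $u,u'$. By (\ref{far})
and (i), each of $|u_i-u|$, $|u-u'|$, $|u'-u_j|$ is less than $1/L$. This
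contradicts $|u_i-u_j|\ge3/L$.

The members of the chains were arbitrary, so no good set contains heavy
edges from two layers. Hence at most $Lh^{2n}$ good sets consist of $n$
heavy edges. There are at most $2Lhq+q^2\le h^2/L^n$ edges that are not
heavy, and at most $2Lh^2$ edges in all. So the good sets that contain a
non-heavy edge, or have fewer than $n$ edges, number $O(h^{2n})$. Therefore
$\co=O(Lh^{2n})$. By (\ref{wl}) we obtain $\co/W_n(P)=O(L^{1-n})$, and this
is at most $W_n(P)^{-\eta}$ for small $\eta$ and large $L$. $\ \Box$

\medskip
Theorem~\ref{exact} does not decide equality for a single poset outside
$\cf$ in a single dimension, and Example~\ref{ex33} shows that the answer
can turn on a numerical threshold. We leave this question open.

\medskip
\textbf{Problem.} For fixed $n\ge2$, can one decide in polynomial time
whether $M_n(P)=W_n(P)$?

\begin{thebibliography}{99}

\bibitem{bk} G. Brightwell and M. T. Keller, The reversal ratio of a poset,
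arXiv:1107.2846.

\bibitem{bm} G. Brightwell and M. Massow, Diametral pairs of linear
extensions, \emph{SIAM J. Discrete Math.} \textbf{27} (2013);
arXiv:0809.1828.

\bibitem{dg} P. Diaconis and R. L. Graham, Spearman's footrule as a measure
of disarray, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{39} (1977),
262--268.

\bibitem{dkr} G. Dorpalen-Barry, J. S. Kim, and V. Reiner, Whitney numbers
for poset cones, \emph{Order} \textbf{38} (2021); arXiv:1906.00036.

\bibitem{fr} S. Felsner and K. Reuter, The linear extension diameter of a
poset, \emph{SIAM J. Discrete Math.} \textbf{12} (1999), 360--373.

\bibitem{fglnp} J. Fox, M. Gromov, V. Lafforgue, A. Naor, and J. Pach,
Overlap properties of geometric expanders, \emph{J. Reine Angew. Math.}
\textbf{671} (2012), 49--83.

\bibitem{fps} J. Fox, J. Pach, and A. Suk, A polynomial regularity lemma for
semi-algebraic hypergraphs and its applications in geometry and property
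testing, \emph{SIAM J. Comput.} \textbf{45} (2016); arXiv:1502.01730.

\bibitem{fkn} M. Fujii, T. Kasami, and K. Ninomiya, Optimal sequencing of
two equivalent processors, \emph{SIAM J. Appl. Math.} \textbf{17} (1969),
784--789.

\bibitem{he} M. Heiligman, Sequentiality restrictions in special relativity,
arXiv:1104.0351.

\bibitem{me} D. A. Meyer, Spherical containment and the Minkowski dimension
of partial orders, \emph{Order} \textbf{10} (1993), 227--237.

\bibitem{pp} A. Padrol and E. Philippe, Sweeps, polytopes, oriented
matroids, and allowable graphs of permutations, arXiv:2102.06134.

\bibitem{sw} A. Shapere and F. Wilczek, Constraints on chronologies,
arXiv:1208.3841.

\bibitem{st} R. P. Stanley, Ordering events in Minkowski space,
\emph{Adv. in Appl. Math.} \textbf{37} (2006), 514--525; arXiv:math/0501256.

\bibitem{vtl} J. Valdes, R. E. Tarjan, and E. L. Lawler, The recognition of
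series parallel digraphs, \emph{SIAM J. Comput.} \textbf{11} (1982),
298--313.

\bibitem{wh} H. Whitney, A logical expansion in mathematics,
\emph{Bull. Amer. Math. Soc.} \textbf{38} (1932), 572--579.

\bibitem{za} T. Zaslavsky, A combinatorial analysis of topological
dissections, \emph{Advances in Math.} \textbf{25} (1977), 267--285.

\end{thebibliography}

\end{document}
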